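\documentclass[11pt]{amsart}
\usepackage[margin=1.31in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Area}{Area}
\newcommand{\ii}{\mathbf{i}}

\title{Discrete CMC-1 surfaces via spherical triangles of normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam showed that discrete surfaces of constant mean curvature one in hyperbolic space correspond to pairs of Delaunay circle patterns whose cross ratios have equal modulus. We give a short elementary proof. At each vertex of the surface, the three face normals span a spherical triangle. The mean curvature condition makes these triangles fit together on the sphere, where they form the second circle pattern. Both directions of the correspondence come from one affine equation in the plane.
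\end{abstract}

\maketitle

Bryant's representation \cite{Bryant,UY} describes a surface of constant mean curvature one in hyperbolic space (a CMC-1 surface) by two meromorphic functions. One is the hyperbolic Gauss map. The other, called the secondary Gauss map, develops the spherical metric $-K\,ds^2$ onto the round sphere (see \cite{RUY}). Hertrich-Jeromin \cite{HJ} discretized such surfaces on quadrilateral meshes by means of integrable systems. Lam \cite{Lam} found a representation on arbitrary triangulations, in which two circle patterns replace the two functions. In this article, we reprove Lam's theorem by constructing the second pattern in the same way as the secondary Gauss map.

Let $M=(V,E,F)$ be an oriented, simply connected triangulated surface, possibly with boundary. For an interior edge directed from $i$ to $j$, we always write $L=\{ijk\}$ and $R=\{jil\}$ for the triangles on its left and right. A \textbf{circle pattern} is given by a map $z:V\to\mathbb{C}\cup\{\infty\}$ with distinct values at adjacent vertices, its circles being the circumcircles of the triangles. Its \textbf{cross ratios} are the M\"obius invariants
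\[
X_{ij}:=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)}=X_{ji}.
\]
We call $z$ \textbf{Delaunay} if $\Arg X_{ij}\in[0,\pi)$ on all interior edges and $\sum_j\Arg X_{ij}=2\pi$ at all interior vertices. The second requirement excludes branching and is a standing assumption in \cite{Lam}.

For two patterns $z,\tilde z$ and a triangle $t$, let $A_t\in SL(2,\mathbb{C})/\{\pm I\}$ be the M\"obius transformation taking the triple $z|_t$ to $\tilde z|_t$. The map $A$ is the \textbf{osculating M\"obius transformation} from $z$ to $\tilde z$. It is defined on the vertex set $V^*=F$ of the dual mesh, which has one face $\phi_i$ for each interior vertex $i$ of $M$.

A \textbf{horospherical net} $f$ places the dual mesh in $\mathbb{H}^3$ with every face on a horosphere (Definition \ref{def:net}). In terms of its edge lengths $\ell$ and dihedral angles $\alpha$, the \textbf{integrated mean curvature} of the face $\phi_i$ is
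\begin{equation}\label{eq:H}
H_i:=\Area(f(\phi_i))+\frac12\sum_j\ell_{ij}\tan\frac{\alpha_{ij}}{2}.
\end{equation}
Discrete CMC-1 surfaces are the nets for which this equals the face area, subject to an inequality on the edges (Definition \ref{def:cmc}).

\begin{theorem}[Lam \cite{Lam}]\label{thm:main}
Let $z,\tilde z:V\to\mathbb{C}$ be Delaunay circle patterns whose cross ratios satisfy $|X|=|\tilde X|$, and let $A$ be the osculating M\"obius transformation from $z$ to $\tilde z$. Then
\[
f:=AA^*:V^*\to\mathbb{H}^3
\]
is a horospherical net with $H_i=\Area(f(\phi_i))$ on every face. It is a discrete CMC-1 surface, and its hyperbolic Gauss map is $\tilde z$.

Conversely, every discrete CMC-1 surface with hyperbolic Gauss map $\tilde z:V\to\mathbb{C}$ arises in this way from a Delaunay circle pattern $z:V\to\mathbb{C}$ with $|X|=|\tilde X|$.
\end{theorem}

The condition $|X|=|\tilde X|$ is discrete conformal equivalence in the sense of \cite{Luo,BPS}.

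The only earlier proof known to us is the one in \cite{Lam}. It computes the eigenvalues of the transition matrices $A_R^{-1}A_L$ and finds the horospheres through the action of $SL(2,\mathbb{C})$ on the light cone. For the converse, it introduces an $SL(2,\mathbb{C})$-valued 1-form and proves it closed by showing that its product around a vertex is conjugate into $SU(2)$ and has eigenvalue $1$. The form is integrated to $A$, and $z$ is then recovered from a characterization of osculating M\"obius transformations.

Our proof uses no transition matrices, light cone or matrix-valued 1-form. Once a vertex is sent to infinity in \emph{both} patterns, the adjacent maps $A_t$ are affine:
\[
\tilde z_j-b_t=a_tz_j,\qquad f_t=(b_t,|a_t|)\in\mathbb{C}\times\mathbb{R}_{>0}.
\]
The first half of the theorem can be read off from this equation. For the converse, the left side is known from the surface, so the equation gives each triangle of $z$ up to a rotation. It only remains to lay these triangles side by side, and they close up around a vertex because a sum of angles vanishes.

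Several ingredients are borrowed. The definitions and the trigonometric Lemma \ref{lem:arc} are Lam's; we include a proof of the lemma. The last identity of Proposition \ref{prop:affine} is the affine form of Lam's eigenvalue formula, and both proofs pass from local to global by simple connectivity. Gluing the spherical polygons spanned by face normals is the Gauss image construction of Hodgson and Rivin \cite{HR} for polyhedra with totally geodesic faces. Sending a vertex to infinity is a standard device for ideal polyhedra (see \cite{Rivin,BPS}).

Section \ref{sec:background} fixes conventions. In Section \ref{sec:osc}, we derive the affine equation. In Section \ref{sec:cmc}, we give the precise definition of discrete CMC-1 surfaces and prove Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Hyperbolic space}
We work in the upper half space $\mathbb{H}^3=\{(w,h):w=x+\ii y\in\mathbb{C},\ h>0\}$ with base point $O=(0,1)$. It is oriented so that its oriented boundary is the Riemann sphere, i.e.\ the frame $(-\partial_h,\partial_x,\partial_y)$ is positive. The horospheres centered at $\infty$ are the horizontal planes. Those centered at $w\in\mathbb{C}$ are the Euclidean spheres touching the boundary at $w$.

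\subsection{M\"obius transformations}
M\"obius transformations act on $\mathbb{H}^3$ as the orientation-preserving isometries. In particular, $w\mapsto aw+b$ acts by
\begin{equation}\label{eq:action}
(w,h)\mapsto(aw+b,|a|h).
\end{equation}
By a \emph{rotation} we mean a M\"obius transformation fixing $O$. These are the rotations of the round Riemann sphere, and they include the maps $w\mapsto e^{\ii\theta}w$.

The notation $AA^*$ refers to the Hermitian matrix model, where $O$ is the identity matrix and $A$ acts by $P\mapsto APA^*$. Thus $AA^*$ is the point $A(O)$. We need nothing else about that model.

\subsection{Cross ratios}
If $z_i=\infty$, the cross ratio reduces to
\begin{equation}\label{eq:cr}
X_{ij}=\frac{z_l-z_j}{z_j-z_k}.
\end{equation}
By M\"obius invariance, it follows that $z_l$ is always determined by $z_i,z_j,z_k$ and $X_{ij}$.

\section{Osculating M\"obius transformations around a vertex}\label{sec:osc}

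Let $A$ be the osculating M\"obius transformation from $z$ to $\tilde z$ and put $f_t=A_t(O)$. Applying a rotation to $z$ does not change $f$. Applying a M\"obius transformation to $\tilde z$ moves $f$ by the same transformation. Hence, to study $f$ around a vertex $i$, we may assume $z_i=\tilde z_i=\infty$.

\begin{proposition}\label{prop:affine}
Suppose $z_i=\tilde z_i=\infty$. Then $A_t(w)=a_tw+b_t$ for each triangle $t$ containing $i$, and
\[
f_t=(b_t,|a_t|),\qquad \tilde z_j-b_t=a_tz_j\quad\text{for } j\in t\setminus\{i\}.
\]
For each interior edge $\{ij\}$, we have $a_L/a_R=X_{ij}/\tilde X_{ij}$.
\end{proposition}

\begin{proof}
The map $A_t$ fixes $\infty$, so it is affine. The displayed formulas follow from \eqref{eq:action} and $A_t(z_j)=\tilde z_j$. By \eqref{eq:cr},
\[
\tilde X_{ij}=\frac{\tilde z_l-\tilde z_j}{\tilde z_j-\tilde z_k}
=\frac{a_R(z_l-z_j)}{a_L(z_j-z_k)}=\frac{a_R}{a_L}X_{ij}.\qedhere
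\]
\end{proof}

\section{Discrete CMC-1 surfaces}\label{sec:cmc}

In this section, we recall Lam's definitions, describe a single edge of a net, and then prove the theorem.

\begin{definition}\label{def:net}
A horospherical net is a map $f:V^*\to\mathbb{H}^3$ together with horospheres $S_i$, $i\in V$, such that
\begin{enumerate}
\item $f_t\in S_i$ whenever the triangle $t$ contains $i$;
\item for each interior edge $\{ij\}$, the points $f_R$ and $f_L$ are joined by the shorter arc of the circle $S_i\cap S_j$;
\item the centers $\tilde z_i$ of the $S_i$ form a Delaunay circle pattern, called the hyperbolic Gauss map.
\end{enumerate}
\end{definition}

Let $\ell_{ij}$ be the length of the arc in (2), and let $T$ be its unit tangent in the direction from $f_R$ to $f_L$. Let $N_i$ be the unit normal of $S_i$ pointing toward $\tilde z_i$. The signed dihedral angle is given by
\[
\cos\alpha_{ij}=\langle N_i,N_j\rangle,\qquad
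\sin\alpha_{ij}=\langle N_i\times N_j,T\rangle.
\]
Exchanging $i$ and $j$ reverses both $N_i\times N_j$ and $T$. Hence
\[
\theta_{ij}:=\ell_{ij}\tan\frac{\alpha_{ij}}2
\]
satisfies $\theta_{ij}=\theta_{ji}$. If $\ell_{ij}=0$ and $|\alpha_{ij}|<\pi$, the sign of $\alpha_{ij}$ is immaterial and $\theta_{ij}=0$.

\begin{definition}\label{def:cmc}
Let $f$ be a horospherical net whose hyperbolic Gauss map has cross ratios $\tilde X$. It is a discrete CMC-1 surface if
\begin{enumerate}
\item $H_i=\Area(f(\phi_i))$ at every interior vertex $i$, which by \eqref{eq:H} means $\sum_j\theta_{ij}=0$;
\item $0\le\theta_{ij}+\Arg\tilde X_{ij}<\pi$ on every interior edge.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:degenerate}
Two degenerate cases, left implicit in \cite{Lam}, need a convention. First, condition (1) is written there as $H_i/\Area(f(\phi_i))=1$. We have cleared the denominator, which can vanish, for example when $z=\tilde z$. Second, $S_i$ and $S_j$ may touch, so that $\ell_{ij}=0$ and $|\alpha_{ij}|=\pi$. We then regard the edge as an arc of radius zero equipped with a central angle $\theta_{ij}=\theta_{ji}\in(-\pi,\pi)$, which stands for the indeterminate product $\ell_{ij}\tan(\alpha_{ij}/2)$. The proofs below include both cases.
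\end{remark}

\subsection{Edges of horospherical nets}
We say that a net is \emph{normalized at $i$} if it has been moved by a M\"obius transformation so that $S_i$ is the plane $h=1$. Then $\tilde z_i=\infty$, and we write $f_t=(b_t,1)$ for the triangles $t$ containing $i$.

\begin{lemma}\label{lem:arc}
In a net normalized at $i$, the circle $S_i\cap S_j$ has center $(\tilde z_j,1)$, and the arc from $f_R$ to $f_L$ turns counterclockwise about this center through the signed angle $\theta_{ij}$. In particular,
\begin{equation}\label{eq:arc}
\tilde z_j-b_L=e^{\ii\theta_{ij}}(\tilde z_j-b_R).
\end{equation}
\end{lemma}

\begin{proof}
The horosphere $S_j$ is a Euclidean sphere of some radius $\rho$ about $(\tilde z_j,\rho)$. It meets the plane $h=1$ in a circle of some radius $r$ about $(\tilde z_j,1)$. If $r=0$, the claim is the convention of Remark \ref{rem:degenerate}. Otherwise, let $u$ be the horizontal outward unit normal of the circle. At height $1$ the hyperbolic and Euclidean inner products agree, and
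\[
N_i=\partial_h,\qquad \rho N_j=-ru+(\rho-1)\partial_h.
\]
Thus $\rho\sin|\alpha_{ij}|=r$ and $\rho(1-\cos\alpha_{ij})=1$, which give $\tan(|\alpha_{ij}|/2)=1/r$. So $|\theta_{ij}|=\ell_{ij}/r$ is the unsigned angle of the arc. Moreover, $N_i\times N_j$ is a positive multiple of $(-\partial_h)\times u$, the counterclockwise tangent. Hence $\theta_{ij}>0$ exactly when the arc runs counterclockwise.
\end{proof}

\subsection{Weierstrass representation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z,\tilde z$ be Delaunay with $|X|=|\tilde X|$. Then
\[
X/\tilde X=e^{\ii\delta},\qquad\text{where }\ \delta:=\Arg X-\Arg\tilde X\in(-\pi,\pi).
\]
Fix a vertex $i$ and assume $z_i=\tilde z_i=\infty$. Proposition \ref{prop:affine} gives $a_L=e^{\ii\delta_{ij}}a_R$ across every interior edge at $i$. So the points $f_t=(b_t,|a_t|)$ around $i$ all have the same height, i.e.\ they lie on a horosphere $S_i$ centered at $\tilde z_i$. As $i$ is arbitrary, $f$ is a horospherical net with hyperbolic Gauss map $\tilde z$.

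After scaling $\tilde z$, the net is normalized at $i$, and
\[
\tilde z_j-b_L=a_Lz_j=e^{\ii\delta_{ij}}a_Rz_j=e^{\ii\delta_{ij}}(\tilde z_j-b_R).
\]
Since $|\delta_{ij}|<\pi$, the shorter arc from $f_R$ to $f_L$ has angle $\delta_{ij}$. (An arc of radius zero is assigned this angle.) By Lemma \ref{lem:arc},
\begin{equation}\label{eq:theta}
\theta_{ij}=\Arg X_{ij}-\Arg\tilde X_{ij}.
\end{equation}
Therefore $\sum_j\theta_{ij}=2\pi-2\pi=0$ at interior vertices, and $\theta_{ij}+\Arg\tilde X_{ij}=\Arg X_{ij}\in[0,\pi)$. So $f$ is a discrete CMC-1 surface.

\medskip
Conversely, let $f$ be a discrete CMC-1 surface with hyperbolic Gauss map $\tilde z$. A \emph{view} of a triangle $t$ is a triple $B(\tilde z|_t)$, where $B$ is a M\"obius transformation with $B(f_t)=O$. Geometrically, it is a copy on the round sphere of the three normals at $f_t$. The views of $t$ form one orbit under rotations, and this orbit does not change when the net is moved by a M\"obius transformation.

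We say that views of $L$ and $R$ \emph{match} if they agree at $i$ and $j$, and their four points have cross ratio $e^{\ii\theta_{ij}}\tilde X_{ij}$. This relation does not depend on the direction of the edge. Since three points and the cross ratio determine the fourth, a view has at most one match across each edge.

To find the matches, normalize the net at $i$. For a triangle $t=\{ijk\}$, translation by $-b_t$ gives the view
\[
v_t=(\infty,\ \tilde z_j-b_t,\ \tilde z_k-b_t).
\]
The views $v_L$ and $e^{\ii\theta_{ij}}v_R$ agree at $i$, and they agree at $j$ by \eqref{eq:arc}. By \eqref{eq:cr}, their cross ratio is $e^{\ii\theta_{ij}}(\tilde z_l-\tilde z_j)/(\tilde z_j-\tilde z_k)=e^{\ii\theta_{ij}}\tilde X_{ij}$. Consequently,
\[
U(v_L)\quad\text{matches}\quad U(e^{\ii\theta_{ij}}v_R)\qquad\text{for every rotation }U.
\]
So every view has exactly one match across each interior edge. If $i$ is an interior vertex, passing from match to match once clockwise around $i$ takes $U(v_t)$ to
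\[
U\bigl(e^{\ii\sum_j\theta_{ij}}v_t\bigr)=U(v_t),
\]
by condition (1) of Definition \ref{def:cmc}.

Now choose a view of one triangle and continue it by matching along paths in the dual graph. As $M$ is simply connected, two paths with the same endpoints differ by backtracks and circuits around interior vertices, and neither affects the result. Every triangle thus receives one view, and adjacent views match. Together they define a circle pattern $z$ with cross ratios $X=e^{\ii\theta}\tilde X$. Since $V$ is countable, a rotation arranges that $z$ omits $\infty$.

For each $t$ we have $z|_t=B(\tilde z|_t)$ with $B(f_t)=O$. Hence $A_t=B^{-1}$ and $f_t=A_t(O)=A_tA_t^*$. Clearly $|X|=|\tilde X|$. Finally, condition (2) gives $\Arg X=\theta+\Arg\tilde X\in[0,\pi)$, and condition (1) then gives $\sum_j\Arg X_{ij}=2\pi$ at interior vertices. So $z$ is Delaunay.
\end{proof}

The construction identifies $z$ with the developed Gauss image of the surface. Like the smooth secondary Gauss map, it is unique up to a rotation.

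\begin{corollary}
A discrete CMC-1 surface determines the pattern $z$ of Theorem \ref{thm:main} up to a rotation. For every interior edge, the spherical distance between $z_i$ and $z_j$ is $|\alpha_{ij}|$. In particular, $S_i$ and $S_j$ touch exactly when $z_i$ and $z_j$ are antipodal.
\end{corollary}

\begin{proof}
The triangles of any such $z$ are views, because $A_t^{-1}(f_t)=O$. Adjacent ones match by \eqref{eq:theta}. So $z$ is determined by the view of a single triangle, which is unique up to a rotation. The isometry $A_L$ takes the rays from $O$ to $z_i,z_j$ to the rays from $f_L$ to $\tilde z_i,\tilde z_j$. The former meet at an angle equal to the spherical distance, and the latter start in the directions $N_i,N_j$.
\end{proof}

\end{document}
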